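\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\re}{\operatorname{Re}}

\title{Graph $4$-Manifolds, Finite Covers, and Holomorphic $1$-Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Albanese and Di Cerbo that extended graph $4$-manifolds with a pure real-hyperbolic piece carry no complex structure. It rests on reduction of matrices modulo a prime and on the Castelnuovo-de Franchis lemma, and it uses no Einstein metrics, harmonic maps, or classification of surfaces. The same proof shows that no compact complex surface has the fundamental group of such a manifold.
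\end{abstract}

\tableofcontents

\section{Introduction}

The fundamental group of a closed $4$-manifold often suffices to rule out a complex structure. For instance, Kotschick \cite{Kot92} excluded the homotopy types of closed real-hyperbolic $4$-manifolds, and Carlson and Toledo \cite{CT97} then excluded their fundamental groups. For manifolds assembled from cusped hyperbolic pieces (see Section \ref{3} for the definitions), the following is the main result of \cite{AD23}.

\begin{theoremA}[Albanese-Di Cerbo]
If one of the pieces of a closed, oriented, extended graph $4$-manifold $M$ is pure real-hyperbolic, then $M$ has no complex structure.
\end{theoremA}

Their proof, the only one we know of in the literature, goes through Riemannian geometry. A computation of the Euler characteristic and signature, together with the Kodaira-Enriques classification, shows that a complex structure would have ample canonical bundle. The theorem of Aubin \cite{Aub76} and Yau \cite{Yau78} then produces an Einstein metric, which contradicts a separate theorem of Di Cerbo \cite{DiC24}.

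The proof given here needs none of these steps. From complex geometry it takes only two textbook facts about holomorphic $1$-forms. In Section \ref{2}, we use them to show that a surjection from the fundamental group of a complex surface onto a free group of rank four kills the fiber group of a holomorphic map to a curve. In Section \ref{3}, we find such a surjection on a finite cover of $M$. In Section \ref{4}, we see that the fiber group is then trapped in one of the gluing tori, which is impossible. Since only the fundamental group is involved, we obtain a stronger statement at no extra cost.

\begin{theoremB}
Let $M$ be a closed extended graph $4$-manifold with at least one piece modeled on $\mathbf{H}^4_{\IR}$ or on $\mathbf{H}^3_{\IR}\times\IR$. Then $\pi_1(M)$ is not the fundamental group of any compact complex surface.
\end{theoremB}

Theorem A follows at once. So does its version for manifolds homotopy equivalent to $M$, which is left open in \cite[Section 4]{AD23}.

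The tools have well-known sources. Lemma \ref{fibration} is a form of the Siu-Beauville theorem, and we follow Catanese's proof by isotropic subspaces \cite{Cat91}. That theorem is known for non-K\"ahler surfaces, by classification \cite[Chapter 2]{ABCKT96} or by Weyl harmonic maps \cite{KK08}; asking for rank four lets us avoid both. The covers in Section \ref{3} are built by Hempel's method for $3$-manifolds \cite{Hem87}. Close relatives of Lemma \ref{congruence} appear there and in the work of Aschenbrenner and Friedl \cite{AF13}, and Di Cerbo and Hull \cite{DH21} have applied Hempel's method to certain higher graph manifolds. Trapping a fiber group in an edge group is a familiar step in the study of K\"ahler groups, see for example \cite{BGZ22} and Remark \ref{GS}. Our contribution is the observation that these elementary tools are enough.

\section{Complex Surfaces and Free Groups}\label{2}

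Manifolds are connected unless stated otherwise. We use two classical facts, valid on every compact complex surface $X$, K\"ahler or not.

\begin{itemize}
\item[(C1)] (Kodaira; \cite[Section IV.2]{BHPV04}) Holomorphic $1$-forms on $X$ are closed, and $b_1(X)\leq 2h^{1,0}(X)+1$.
\item[(C2)] (Castelnuovo-de Franchis; \cite[Section IV.5]{BHPV04}) If $\omega_1,\omega_2$ are linearly independent holomorphic $1$-forms with $\omega_1\wedge\omega_2=0$, then both are pulled back by a surjective holomorphic map $f\colon X\to C$, with connected fibers, onto a smooth curve of genus at least two.
\end{itemize}

The map $\omega\mapsto[\re\omega]$ from holomorphic $1$-forms to $H^1(X;\IR)$ is injective, because a pluriharmonic function on $X$ is constant. By (C1), its image has codimension at most one.

\begin{lemma}\label{fibration}
Let $X$ be a compact complex surface, and let $\phi\colon\pi_1(X)\to F_4$ be a surjection onto the free group of rank four. Then $\pi_1(X)$ has a finitely generated normal subgroup $N\subseteq\ker\phi$ such that every abelian subgroup of $\pi_1(X)/N$ is cyclic.
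\end{lemma}

\begin{proof}
The surjection $\phi$ is induced by a map from $X$ to a wedge of four circles. So $U=\phi^*\mathrm{Hom}(F_4,\IR)$ is a four-dimensional subspace of $H^1(X;\IR)$ on which the cup product vanishes. The holomorphic $1$-forms $\omega$ with $[\re\omega]\in U$ form a real vector space of dimension at least three. Hence two of them, $\omega_1$ and $\omega_2$, are linearly independent over $\IC$. Put $\eta=\omega_1\wedge\omega_2$. As $\re\omega_1\wedge\re\omega_2$ is exact and $\bar\eta$ is closed, comparing types gives
\[
\int_X\eta\wedge\bar\eta=4\int_X\re\omega_1\wedge\re\omega_2\wedge\bar\eta=0.
\]
Thus $\eta=0$, and (C2) provides a map $f\colon X\to C$. Let $N$ be the image in $\pi_1(X)$ of the fundamental group of a regular fiber. It is finitely generated.

We recall the standard description of $\pi_1(X)/N$ (\emph{cf}. \cite{CKO03}). Let $C^\circ$ be the complement of the critical values $c_1,\dots,c_k$, and let $\gamma_j$ be a loop around $c_j$. Then $X^\circ=f^{-1}(C^\circ)$ is a fiber bundle over $C^\circ$, so the fiber group maps onto the kernel of the surjection $\pi_1(X^\circ)\to\pi_1(C^\circ)$. Also, $\pi_1(X)$ is the quotient of $\pi_1(X^\circ)$ by the meridians of the components of the removed fibers. The meridian of a component of multiplicity $m$ over $c_j$ maps to a conjugate of $\gamma_j^m$. It follows that $N$ is normal and
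\[
\pi_1(X)/N\cong\pi_1(C^\circ)/\langle\!\langle\gamma_1^{m_1},\dots,\gamma_k^{m_k}\rangle\!\rangle,
\]
where $m_j$ is the greatest common divisor of the multiplicities over $c_j$. Since $C$ has genus at least two, this is a Fuchsian group, and abelian subgroups of Fuchsian groups are cyclic \cite{Kat92}.

Finally, $\omega_1$ is pulled back from $C$, so the non-zero class $[\re\omega_1]\in U$ vanishes on $N$. Hence $\phi(N)$ lies in the kernel of a non-zero homomorphism $F_4\to\IR$, and has infinite index. By Schreier's theorem \cite[Section I.3]{LS77}, a finitely generated normal subgroup of infinite index in a free group is trivial. So $N\subseteq\ker\phi$.
\end{proof}

\section{Extended Graph $4$-Manifolds and Finite Covers}\label{3}

We recall the definition from \cite[Definition 0.2]{FLS15}, in the form used in \cite{AD23}. A \emph{piece} is a product $V=\overline{Y}\times T^{4-d}$ with $d\in\{2,3,4\}$. Here $Y=\Gamma\backslash\mathbf{H}^d_{\IR}$ is a non-compact finite volume manifold with toral cusps, and $\overline{Y}$ is obtained by truncating the cusps. The piece is \emph{pure real-hyperbolic} if $d=4$. A closed \emph{extended graph $4$-manifold} $M$ is obtained from finitely many pieces by gluing their boundary $3$-tori in pairs by affine diffeomorphisms. We need three standard properties.

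\begin{itemize}
\item[(P1)] Boundary tori are $\pi_1$-injective in their pieces. Hence the tori and the pieces are $\pi_1$-injective in $M$ \cite[Section 2.3]{FLS15}, and likewise in covers of $M$.
\item[(P2)] The lattice $\Gamma$ contains a free group of rank two. No non-trivial abelian subgroup of $\Gamma$ is normalized by a finite index subgroup, since the latter would preserve a limit set of one or two points.
\item[(P3)] The group $\pi_1(V)=\Gamma\times\IZ^{4-d}$ embeds in some $\GL_n(\IR)$ so that its boundary subgroups consist of unipotent matrices. Indeed, a toral cusp group acts on a horosphere by translations, which are unipotent in $\mathrm{O}(d,1)$, and we represent $\IZ^{4-d}$ by an additional unipotent block.
\end{itemize}

For an abelian group $A$, written multiplicatively, let $A^p$ be the subgroup of $p$-th powers.

\begin{lemma}\label{congruence}
Let $H\leq\GL_n(\IR)$ be finitely generated, and let $1\neq c\in H$. Let $A_1,\dots,A_s\leq H$ be copies of $\IZ^3$ consisting of unipotent matrices. For every sufficiently large prime $p$, there is a finite index normal subgroup of $H$ which does not contain $c$ and which meets each $A_i$ exactly in $A_i^p$.
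\end{lemma}

\begin{proof}
The logarithm of a unipotent matrix $a$ is a polynomial in $a$ with rational coefficients, and $\log$ embeds each $A_i$ in the additive group of matrices.

We first pass to rational matrices. Let $R\subset\IR$ be the finitely generated $\IQ$-algebra generated by the entries of the elements of $H$. Let $W\subset R$ be the $\IQ$-span of the entries of $c-1$ and of all $\log a$ with $a\in\bigcup_iA_i$; it is finite-dimensional. By the Nullstellensatz, the maximal ideals of $R$ have finite codimension and zero intersection. So some ideal $I$ of finite codimension has $I\cap W=0$. The action of $H$ on $(R/I)^n$ is a representation $\rho\colon H\to\GL_m(\IQ)$ such that $\rho(c)\neq1$ and each $\rho(A_i)$ is unipotent. Moreover, for a basis $a_1,a_2,a_3$ of any $A_i$, the three matrices $\log\rho(a_j)$ are linearly independent over $\IZ$, hence over $\IQ$.

For all large primes $p>m$, the matrices in $\rho(H)$ have denominators prime to $p$, we have $\rho(c)\not\equiv1\bmod p$, and each of these $s$ triples remains linearly independent modulo $p$. Since $p>m$, the polynomials defining $\log$ and $\exp$ also have denominators prime to $p$. Therefore, modulo $p$,
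\[
\rho(a_1^{k_1}a_2^{k_2}a_3^{k_3})\equiv1
\iff\sum_jk_j\log\rho(a_j)\equiv0
\iff k_1\equiv k_2\equiv k_3\equiv0.
\]
The kernel of the reduction $H\to\GL_m(\mathbb{F}_p)$ is the required subgroup.
\end{proof}

\begin{lemma}\label{cover}
Let $T$ be one of the gluing tori of a closed extended graph $4$-manifold $M$. There is a finite cover $M'\to M$ in which the preimage of $T$ has four components $T_1,\dots,T_4$ with $M'\setminus(T_1\cup\dots\cup T_4)$ connected.
\end{lemma}

\begin{proof}
For each piece $V$, use (P2) to choose $g,h\in\pi_1(V)$ with $c=[g^{60},h^{60}]\neq1$. By (P3), Lemma \ref{congruence} applies to $\pi_1(V)$, its boundary subgroups, and $c$. Using one prime $p$ for all the pieces, we obtain finite regular covers $V'\to V$.

Let $S$ be a boundary torus of $V$. Each boundary torus of $V'$ over $S$ is the cover of degree $p^3$ defined by $\pi_1(S)^p$. The number of these tori is the index of the image of $\pi_1(S)$ in the deck group. This index is at least seven. Indeed, a subgroup of index at most six contains all $60$-th powers, so it cannot be abelian when $c$ survives.

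Let $D$ be a common multiple of the degrees, and take $D/\deg(V'\to V)$ copies of each $V'$. Now exactly $D/p^3$ tori lie over each boundary torus of each piece. A gluing map $S\to S^*$ carries $\pi_1(S)^p$ onto $\pi_1(S^*)^p$, so it lifts to a diffeomorphism from any torus over $S$ to any torus over $S^*$. Match the tori over $S$ with those over $S^*$ in any way, and glue by such lifts. The result is a finite cover of $M$. Let $M'$ be one of its components.

The dual graph of $M'$ has a vertex for each lifted piece and an edge for each lifted torus. Consider a component of the subgraph formed by the edges over $T$ and their endpoints. All of its $v\geq1$ vertices have valence at least seven, so at least $7v/2-(v-1)>3$ of its edges lie outside a spanning tree. Deleting four of these edges leaves the dual graph connected, and we take the corresponding tori.
\end{proof}

\section{Extended Graph $4$-Manifolds and Complex Surfaces}\label{4}

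We now combine Lemmas \ref{fibration} and \ref{cover}.

\begin{theoremB}
Let $M$ be a closed extended graph $4$-manifold with at least one piece modeled on $\mathbf{H}^4_{\IR}$ or on $\mathbf{H}^3_{\IR}\times\IR$. Then $\pi_1(M)$ is not the fundamental group of any compact complex surface.
\end{theoremB}

\begin{proof}
Suppose that it is. Choose a piece $V$ with $d\geq3$, and apply Lemma \ref{cover} to a boundary torus $T$ of $V$. The group $G=\pi_1(M')$ has finite index in $\pi_1(M)$, so it too is the fundamental group of a compact complex surface.

Map $M'$ to a wedge of four circles by sending a collar $T_i\times[-1,1]$ once around the $i$-th circle, and everything else to the base point. The complement of the tori is connected, so the induced map $\phi\colon G\to F_4$ is onto. Let $N\subseteq\ker\phi$ be the subgroup given by Lemma \ref{fibration}, and put $A=\pi_1(T_1)\cong\IZ^3$.

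We claim that $N\subseteq A$. By (P1), cutting along $T_1$ presents $G$ as an HNN extension of $B=\pi_1(M'\setminus T_1)$ over $A$, with a stable letter $t$ such that $A\subseteq B\cap t^{-1}Bt$. The exponent sum of $t$ is, up to sign, the intersection number with $T_1$. It therefore factors through $\phi$, and its kernel $K$ contains $N$. Now $K$ is the fundamental group of an infinite cyclic cover of $M'$, which is a chain of copies of $M'$ cut along $T_1$. Splitting this chain at a lift of $T_1$ gives
\[
K=K_-*_AK_+,\qquad K_-=\langle t^iBt^{-i}:i<0\rangle,\qquad K_+=\langle t^iBt^{-i}:i\geq0\rangle.
\]
As $N$ is finitely generated, it lies in $\langle t^iBt^{-i}:|i|<k\rangle$ for some $k$. As $N$ is normal in $G$, conjugating by $t^{k}$ and by $t^{-k}$ gives $N\subseteq K_+\cap K_-=A$, as claimed.

By Lemma \ref{fibration}, the abelian group $A/N$ is cyclic, so $N$ has rank at least two. On the other hand, $T_1$ is a boundary torus of a finite cover $V'$ of $V$. By (P1), $N$ is then an abelian normal subgroup of $\pi_1(V')$, which has finite index in $\Gamma\times\IZ^{4-d}$. By (P2), $N$ projects trivially to $\Gamma$. So $N$ has rank at most $4-d\leq1$, a contradiction.
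\end{proof}

Theorem A is the case in which the piece is pure real-hyperbolic and the surface is $M$ itself. We end with some comments on the hypotheses and the method.

\begin{remark}
The hypothesis of Theorem B cannot be dropped. As noted in \cite{AD23}, the product of a curve of genus at least two with an elliptic curve is a complex surface built from pieces with $d=2$. On the other hand, the proof never uses that $M$ is orientable or that the gluing maps are affine.
\end{remark}

\begin{remark}
The proof depends on the gluing tori. It does not recover the results of \cite{Kot92} and \cite{CT97} on closed real-hyperbolic $4$-manifolds, which have no cusps and are not extended graph manifolds.
\end{remark}

\begin{remark}\label{GS}
For a K\"ahler surface, one could instead obtain the subgroup $N$ by applying the theory of harmonic maps to trees of Gromov and Schoen \cite{GS92} to the Bass-Serre tree of $M$, in the manner of \cite{BGZ22}. Non-K\"ahler surfaces would then need a separate argument. Passing to the cover of Lemma \ref{cover} makes the splitting visible in ordinary cohomology, which is why the Castelnuovo-de Franchis lemma suffices in both cases.
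\end{remark}

\end{document}
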